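# Every planar graph has an induced forest on 5/12 of its vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin's acyclic 5-colouring theorem (1979) implies that every planar graph on $n$ vertices has an induced forest on at least $2n/5$ vertices. This has remained the best known general bound. We improve it to $(5n+3)/12$. More precisely, every planar graph on $n\ge3$ vertices has a proper 4-colouring whose six two-coloured subgraphs can be made acyclic by at most $(n-3)/2$ vertex deletions in total.

## 1. Introduction

Let $c_{\mathcal P}$ be the largest constant such that every planar graph $G$ has an induced forest on at least $c_{\mathcal P}|V(G)|$ vertices.

**Previous results.** Albertson and Berman [1] conjectured in 1979 that $c_{\mathcal P}=1/2$. This was disproved in 2026 by Jung [7] and Makarov [10]. Cames van Batenburg, Goedgebeur and Jooken [5] then showed that $c_{\mathcal P}\le 25/52$. The best known lower bound is $c_{\mathcal P}\ge 2/5$, obtained from the two largest classes of Borodin's acyclic 5-colouring [4]; see [5, 6, 10]. In particular, it has been open whether $c_{\mathcal P}>2/5$.

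**New results.** We settle this question.

**Theorem 1.** *Every planar graph on $n\ge 3$ vertices has two vertex-disjoint induced forests with at least $(5n+3)/6$ vertices in total. In particular, it has an induced forest on at least $(5n+3)/12$ vertices, and $c_{\mathcal P}\ge 5/12$.*

The exact value of $c_{\mathcal P}$ remains open.

Graphs are finite and simple. A *colouring* is a proper vertex colouring with colours $1,2,3,4$. In a coloured graph $G$, let $G_{ij}$ be the subgraph induced by colours $i$ and $j$. Let $\tau(M)$ be the least number of vertices whose deletion makes $M$ a forest.

**Theorem 2.** *Every planar graph $G$ on $n\ge3$ vertices has a colouring with $\sum_{i<j}\tau(G_{ij})\le (n-3)/2$.*

The pentagonal bipyramid attains this bound.

Theorem 2 implies Theorem 1. The six graphs $G_{ij}$ have $3n$ vertices in total, so they contain induced forests of total order at least $(5n+3)/2$. These forests form three vertex-disjoint pairs.

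**Method and credit.** Our handling of short separating cycles draws on the strategy that Lukot'ka, Mazák and Zhu [9] used for 4-degenerate subgraphs. They bound the number of deleted vertices by an inductive potential that counts vertices, edges and components. They then apply the charges $6-\deg v$ inside an innermost piece cut off by a short cycle. Our potential is built from cycle ranks, and our discharging is averaged over all colourings of the innermost piece.

The constant comes from the theorem of Chen, Li and Wang [6] that $\tau(M)\le |E(M)|/g$ for planar $M$ of girth at least $g$. Their theorem would give $5/12$ at once from a colouring with no two-coloured 4-cycle. Such colourings need not exist, and our main task is to show that these 4-cycles can be paid for. The replacements we make across a separating 4-cycle go back to Birkhoff [3].

Besides textbook facts, the proof uses only the Four Colour Theorem [2] and a formula of Nebeský [11], stated below.

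## 2. The potential

Let $\beta(H)=|E(H)|-|V(H)|+\kappa(H)$ be the cycle rank of $H$, where $\kappa$ counts components. Recall that
$$\beta(H\cup H')+\beta(H\cap H')\ge\beta(H)+\beta(H').$$

A *packing* in a graph $M$ is a family of pairwise edge-disjoint subgraphs, each containing a cycle. Its *value* is $\sum_H(\beta(H)+1)$, summed over its members. Let $\sigma(M)$ be the maximum value of a packing.

There is always an optimal packing that is *normal*: its members are 2-connected, and any two share at most one vertex. To obtain one, first replace each member by its 2-connected blocks. Then repeatedly merge two members that share at least two vertices. Neither operation decreases the value.

The parameter $\sigma$ does not increase when passing to a subgraph. It is unchanged by deleting bridges or subdividing edges.

**Lemma 3.** *Every graph $M$ satisfies $2\tau(M)\le\sigma(M)$.*

*Proof.* We may assume that $M$ is connected. Let $\xi$ be the minimum, over spanning trees $T$, of the number of components of $M-E(T)$ with an odd number of edges. Nebeský's theorem [11] states that
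$$\xi=\max_{A\subseteq E(M)}\bigl(\kappa(M-A)+\kappa_{\rm odd}(M-A)-|A|-1\bigr),$$
where $\kappa_{\rm odd}$ counts the components of odd cycle rank.

The edges of a connected graph can be partitioned into adjacent pairs, with at most one edge left over. So a connected graph with $e$ edges has a vertex cover of size at most $\lceil e/2\rceil$. Covering $M-E(T)$ for an optimal $T$ gives $2\tau(M)\le\beta(M)+\xi$. (For this pairing argument, compare [6, 8].)

Take a maximising $A$, and let $H_1,\dots,H_r$ be the components of $M-A$. Then $\beta(M)=\sum_i\beta(H_i)+|A|-r+1$, so
$$\beta(M)+\xi=\sum_i\beta(H_i)+\kappa_{\rm odd}(M-A)\le\sigma(M).\qquad\square$$

For a coloured graph $G$ put $\Phi(G)=\sum_{i<j}\sigma(G_{ij})$. By Lemma 3, Theorem 2 follows from the next statement, which we prove by induction.

**Theorem 4.** *Every planar graph $G$ on $n\ge3$ vertices has a colouring with $\Phi(G)\le n-3$.*

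We bound $\sigma$ using nonnegative edge lengths $\ell$. Write $\ell(H)$ for the total length of a subgraph $H$. Call $\ell$ *admissible* on $M$ if $\ell(Z)\ge6$ for every cycle $Z$ of $M$.

**Lemma 5.** *If $M$ is planar and $\ell$ is admissible on $M$, then $3\sigma(M)\le\ell(M)$. In particular, $3(\beta(M)+1)\le\ell(M)$ if $M$ contains a cycle.*

*Proof.* A member $H$ of a normal optimal packing has $\beta(H)+1$ faces, each bounded by a cycle. Hence $6(\beta(H)+1)\le2\ell(H)$. Sum over the members. $\square$

## 3. Gluing and identification

**Lemma 6.** *Let $M=M_1\cup M_2$ be a plane graph.*

**(a)** *If $M_1\cap M_2$ is empty or is a path on at most three vertices, then $\sigma(M)\le\sigma(M_1)+\sigma(M_2)$.*

**(b)** *Suppose $M_1\cap M_2$ consists of two vertices $a,c$ that are nonadjacent in $M$. Then*
$$\sigma(M)\le\sigma(M_1+ac)+\sigma(M_2),$$
*and the edge $ac$ may be omitted if $M_2$ has no $a$–$c$ path.*

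**(c)** *In the setting of (b), let $\ell$ be admissible on $M_2$, and suppose every $a$–$c$ path in $M_2$ has length at least $3$. Then*
$$3\sigma(M)\le3\max\{\sigma(M_1),\ \sigma(M_1+ac)-1\}+\ell(M_2).$$

**(d)** *Suppose $M_1\cap M_2$ is a chordless 4-cycle $C$, and $M_1,M_2$ are the parts of $M$ on its two closed sides. Let $\ell$ be a length function on $M_2$ that equals $1$ on each edge of $C$ and gives every other cycle of $M_2$ length at least $6$. Then*
$$3\sigma(M)\le3\sigma(M_1)+\ell(M_2)-1.$$

*Proof.* Fix a normal optimal packing of $M$, and put $S=V(M_1\cap M_2)$. Call a member *special* if it has at least two vertices in $S$. Every other member lies in one $M_i$ and uses no edge of $M_1\cap M_2$.

In (a) and (d), let $K$ be the union of $M_1\cap M_2$ and the special members, and put $K_i=K\cap M_i$. If $S\neq\emptyset$, these graphs are connected. We have
$$|E(K)|\ge\sum_H|E(H)|,\qquad |V(K)|\le|S|+\sum_H(|V(H)|-2),$$
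where $H$ ranges over the special members. Therefore
$$\sum_{H\text{ special}}(\beta(H)+1)\le\beta(K)+|S|-1.\tag{1}$$
If equality holds, every special member has exactly two vertices in $S$, and no two special members share a vertex outside $S$.

**(a)** We may assume there is a special member. By (1), the special members have total value at most $\beta(K)+2=\beta(K_1)+\beta(K_2)+2$. If both $K_i$ contain cycles, replace the special members by $K_1$ in $M_1$ and $K_2$ in $M_2$. If, say, $K_2$ is a tree, then its edges outside $M_1\cap M_2$ lie on no cycle of $K$. In that case all special members already lie in $M_1$.

**(b), (c)** If every member lies on one side, then $\sigma(M)\le\sigma(M_1)+\sigma(M_2)$. All the assertions follow, using Lemma 5 for (c).

Otherwise exactly one member $H$ has edges on both sides. Both graphs $H_i=H\cap M_i$ are connected and contain $a$ and $c$, so
$$\beta(H)=\beta(H_1+ac)+\beta(H_2).$$
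For (b), replace $H$ by $H_1+ac$, together with $H_2$ if it contains a cycle. For (c), note that $3\beta(H_2)\le\ell(H_2)-3$. This follows from Lemma 5 if $H_2$ has a cycle, and from the hypothesis on paths otherwise. Now apply Lemma 5 to the members contained in $M_2$.

**(d)** Call the edges of $M_2-E(C)$ *inner*. Lemma 5 pays for the non-special members in $M_2$. Let $L$ be the total length of the inner edges of special members. It suffices to replace the special members by a packing in $K_1$ while losing value at most $(L+3)/3$. This is trivial if $K_2=C$.

Otherwise $K_2$ is 2-connected, and its $\beta(K_2)$ faces on the inner side of $C$ are bounded by cycles other than $C$. Hence $6\beta(K_2)\le2L+4$. Write the total value of the special members as $\beta(K)+1+\delta$. By (1), the integer $\delta$ is at most $2$. Since $\beta(K)=\beta(K_1)+\beta(K_2)-1$, replacing the special members by $K_1$ loses
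$$\beta(K_2)-1+\delta.\tag{2}$$
If $\delta\le1$, this is at most $(L+2)/3$, and we are done.

Suppose $\delta=2$, so that equality holds in (1). Let $H_1,\dots,H_r$ be the special members that have inner edges, and let $J_i$ be the graph formed by the inner edges of $H_i$. Then $J_i$ is connected and meets $C$ in two vertices, at distance $w_i\in\{1,2\}$ on $C$. Apply Lemma 5 to $J_i$ together with a shortest path of $C$ between these two vertices. This gives
$$3(\beta(J_i)+2)\le\ell(J_i)+w_i.\tag{3}$$
At most one $w_i$ equals $2$. Indeed, normality forbids using the same opposite pair twice. Paths joining the two different opposite pairs would meet inside $C$, which equality in (1) forbids.

If $r\le2$, delete the inner edges from each $H_i$, and discard the remainder if it is acyclic. By (3), the loss is at most $\sum_i(\beta(J_i)+2)\le(L+3)/3$.

If $r\ge3$, use $K_1$. Here $\beta(K_2)-1=\sum_i(\beta(J_i)+1)$. By (2) and (3), three times the loss is at most $L+\sum_i(w_i-3)+6\le L+3$. $\square$

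**Lemma 7.** *Let $a,c$ be nonadjacent vertices of $M$ with $m$ common neighbours. Let $M'$ be the simple graph obtained by identifying $a$ and $c$. Then*
$$\sigma(M)\le\sigma(M')+m,\qquad\sigma(M+ac)\le\sigma(M')+m+1.$$
*If $m=0$, then $\sigma(M+ac)\le\sigma(M')$.*

*Proof.* Take a normal optimal packing of $M$ or of $M+ac$. For a member $H$, let $H'$ be its image in $M'$, where the edge $ac$ disappears. Let $t(H)$ count the vertices $w$ with $aw,cw\in E(H)$.

If $H$ does not contain both $a$ and $c$, then $H'\cong H$. If it contains both, then
$$\beta(H')=\begin{cases}\beta(H)+1-t(H)&\text{if }ac\notin E(H),\\ \beta(H)-t(H)&\text{if }ac\in E(H).\end{cases}$$
Replace $H$ by $H'$, and discard $H'$ if it is acyclic. This loses at most $t(H)$, with one exception: a member containing $ac$ may lose $t(H)+1$ when $t(H)\ge1$.

Let $x$ be the identified vertex. Two images can share only edges $xw$ for which $aw$ and $cw$ belonged to different members. Such a vertex $w$ is counted in no $t(H)$. While two current members share an edge, replace them by their union. Their intersection is a forest, so this loses at most $1$. Each such $w$ causes at most one merger. The three bounds follow. $\square$

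## 4. A minimal counterexample

Suppose Theorem 4 is false, and let $G$ be a counterexample with the least number $n$ of vertices. Clearly $n\ge5$. By adding edges, we may assume that $G$ is a triangulation of the sphere. A cycle is *separating* if both of its open sides contain vertices.

Suppose a separating triangle splits $G$ into triangulations on $n_1$ and $n_2$ vertices. Colour them by induction, and rename colours so that the colourings agree on the triangle. Lemma 6(a) gives $\Phi(G)\le n_1+n_2-6=n-3$, a contradiction.

So $G$ has no separating triangle. Hence its minimum degree is at least $4$, every separating 4-cycle is chordless, and $n\ge6$. If $n=6$, then $G$ is the octahedron, and colouring its antipodal pairs $(1,1),(2,2),(3,4)$ gives $\Phi=2$. Thus $n\ge7$.

**Lemma 8.** *Let $abcd$ be a separating 4-cycle of $G$, and let $O$ be the subgraph on one closed side of it. Let $W$ be the set of common neighbours of $a$ and $c$ in $O$. There is a colouring of $O$, with $a,c$ coloured $1$ and $b$ coloured $2$, and there are numbers $N_{ij}\ge\sigma(O_{ij})$, such that:*

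- *$\sum_{i<j}N_{ij}\le|V(O)|-2$;*
- *$\sigma(O_{1t}+ac)\le N_{1t}+1$ for $t=2,3,4$;*
- *$\sigma(O_{1t}+ac)\le N_{1t}$ if colour $t\in\{2,3,4\}$ does not occur on $W$.*

*Moreover, we may require either one of the following:*

*(i) only colours $2$ and $3$ occur on $W$;*

*(ii) all of $W$ has colour $2$, or $d$ has colour $3$.*

*Proof.* List $W$ in planar order as $b=w_1,\dots,w_m=d$. The paths $aw_ic$ cut $O$ into $m-1$ discs. Let $O'$ be the simple graph obtained from $O$ by identifying $a$ and $c$ to a vertex $x$. The discs become planar graphs, each with at least three and fewer than $n$ vertices. They are glued successively along the edges $xw_2,\dots,xw_{m-1}$.

Colour these pieces by induction. Rename colours so that the colourings agree, with $x$ coloured $1$ and $b$ coloured $2$. By Lemma 6(a),
$$\Phi(O')\le\bigl(|V(O)|-1+2(m-2)\bigr)-3(m-1)=|V(O)|-2-m.$$
Pull the colouring back to $O$, and let $m_t$ count the vertices of $W$ with colour $t$. Set $N_{1t}=\sigma(O'_{1t})+m_t$, and set $N_{ij}=\sigma(O'_{ij})$ for $i,j\ne1$. Lemma 7 gives the required inequalities.

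Whenever a piece gives $w_i$ and $w_{i+1}$ different colours, the renaming lets us give $w_{i+1}$ either of the two colours in $\{2,3,4\}$ not used on $w_i$. Always choosing from $\{2,3\}$ gives (i). For (ii), if there is such a piece, avoid colour $2$ at the last one. Then exchange $3$ and $4$ globally if necessary. $\square$

**Lemma 9.** *No two vertices of degree $4$ in $G$ are adjacent.*

*Proof.* Suppose $u$ and $v$ are such vertices, with neighbours $v,a,b,c$ and $u,a,d,c$ in cyclic order. We have $b\ne d$, since otherwise the triangle $uvb$ separates $a$ from $c$. So $abcd$ is a 4-cycle with exactly $u,v$ on one side. It is separating because $n\ge7$.

Colour the other closed side $O$ by Lemma 8(i). If $d$ has colour $2$, colour $(u,v)$ with $(3,4)$. If $d$ has colour $3$, colour $(u,v)$ with $(4,2)$. In both cases we add an $a$–$c$ path with two edges to $O_{14}$ and to one other $O_{1t}$. The edges $bu,uv,vd$ lie on no two-coloured cycle. Since colour $4$ does not occur on $W$,
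$$\Phi(G)\le\sum N_{ij}+1\le(n-2)-2+1=n-3,$$
a contradiction. $\square$

In a coloured graph, call an edge $uv$ *pendant at $u$* if no other neighbour of $u$ has the colour of $v$. Such an edge lies on no two-coloured cycle. The *link* of a vertex in a triangulation is the cycle formed by its neighbours. The link of a vertex of degree $5$ has colour classes of sizes $2,2,1$. So exactly one edge is pendant at that vertex.

Suppose $G$ has no separating 4-cycle. Then its minimum degree is $5$, and it has at least twelve vertices of degree $5$. Take any colouring, using the Four Colour Theorem. Every 4-cycle has a chord, so none is two-coloured. Give length $0$ to the pendant edges, of which there are at least six, and length $1$ to all other edges. Lemma 5 gives $3\Phi(G)\le3n-12$, a contradiction.

### The innermost disc

Thus $G$ has a separating 4-cycle. Since $n\geq 7$, one of its sides has at least two interior vertices. Among all such sides of all separating 4-cycles, choose one with the fewest faces. We use the following notation:

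- $C=abcd$ is its boundary;
- $D$ is the subgraph on this closed side, and $k\ge2$ is its number of interior vertices;
- $O$ is the subgraph on the other closed side.

Then $|E(D)|=3k+5$ and $|V(O)|=n-k$. The disc has two useful properties.

**(P1)** *Every 4-cycle of $D$ other than $C$ either has a chord inside it or is the link of an interior vertex of degree $4$.*

Indeed, by the choice of $D$, such a cycle encloses at most one vertex.

**(P2)** *No interior vertex is adjacent to two opposite vertices of $C$.*

Suppose $u$ is adjacent to $a$ and $c$. Applying (P1) to $abcu$ and $aucd$ shows that $u$ has degree $4$. Since $k\ge2$, one of these two cycles encloses a neighbour of $u$ of degree $4$. This contradicts Lemma 9.

Let $D^+$ be the triangulation obtained from $D$ by adding a vertex $z$ adjacent to all of $C$. From now on, degrees and links refer to $D^+$. By (P2), the vertices of $C$ have degree at least $5$. So the vertices of degree $4$ are pairwise nonadjacent.

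Let $n_4$ count the interior vertices of degree $4$, and let $n_5$ count all vertices of degree $5$. Euler's formula gives $\sum_v(6-\deg v)=12$, and $z$ contributes $2$. Hence
$$n_4+\tfrac12n_5\ge5,\tag{4}$$
with strict inequality if some vertex has degree at least $7$.

## 5. Discharging in the innermost disc

We record a colouring of $C$ by listing the colours of $a,b,c,d$. An *extension* of it is a colouring of $D$ that agrees with it on $C$. The next lemma holds for every cyclic labelling of $C$.

**Lemma 10.** *In each part, assume that the stated colouring of $C$ has an extension.*

**(a)** *Some extension of $1234$ has $\Phi(D)\le k$.*

**(b)** *Some extension of $1213$, with $z$ coloured $4$, has $\Phi(D^+)\le k$.*

**(c)** *Suppose every extension of $1213$ has an $a$–$c$ path in $D_{14}$. Then some extension has a length function $\ell$ with $\ell(D)<3k$ that is admissible on every $D_{ij}$ and gives every $a$–$c$ path in $D_{14}$ length at least $3$.*

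**(d)** *Some extension of $1212$ has a length function $\ell$ with $\ell(D)\le3k$ that equals $1$ on each edge of $C$ and gives every other two-coloured cycle length at least $6$.*

*Proof.* Fix the colouring of $C$, and choose an extension uniformly at random from the set $\Omega$ of all extensions. For boundary $1213$, let $Q=D^+$, with $z$ coloured $4$. Otherwise let $Q=D$.

Call an edge of $Q$ *idle* if it lies on no two-coloured cycle of $Q$. Call a vertex of degree $4$ *flat* if its link is two-coloured. If it is not flat, exactly two edges are pendant at it.

**Step 1: the lengths.** Start with length $1$ on every edge of $Q$, and apply three rules.

1. Each non-flat interior vertex of degree $4$ subtracts $1$ from both edges pendant at it. So does $z$ when $Q=D^+$.
2. Each flat interior vertex subtracts $1$ from every incident idle edge. It also adds $2$ to one edge of its link that is not in $C$.
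3. Each vertex of degree $5$ subtracts $1/2$ from the edge pendant at it. For boundary $1234$, only interior vertices do this. For boundary $1212$, the pendant edge is determined in $D^+$ with $z$ coloured $3$.

Suppose the edge $uv$ is pendant at a vertex $u$ of degree $5$, and $v$ has degree $4$. The link of $u$ with $v$ deleted is a two-coloured path on four vertices. Its ends have different colours, and they are opposite neighbours of $v$. So $v$ is not flat, and $uv$ is not pendant at $v$.

It follows that no edge is reduced both by Rule 3 and by another rule, so all lengths are nonnegative. It also follows that for boundary $1212$, where $z$ is flat, Rule 3 uses only edges of $D$.

Only idle edges are reduced. By (P1) and (P2), every two-coloured 4-cycle of $Q$ other than $C$ is the link of a flat interior vertex. Hence every two-coloured cycle of $Q$ other than $C$ has length at least $6$. For boundary $1212$, the edges of $C$ keep length $1$.

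**Step 2: the saving at a vertex of degree 4.** Let $v$ be an interior vertex of degree $4$. Let $Y_v$ be the amount it subtracts minus the amount it adds. For boundary $1213$, let $\theta_v$ be the probability that $v$ is flat, $D_{14}$ has an $a$–$c$ path, and every such path passes through $v$. We claim that
$$\mathbb E\,Y_v\ge1\quad\text{if }Q=D,\qquad\qquad\mathbb E\,Y_v\ge1-\theta_v\quad\text{if }Q=D^+.\tag{5}$$

Suppose $v$ is flat in $F$ extensions and non-flat in $U$ extensions. The flat extensions come in pairs that agree on $D-v$. A *state* is a pair $(\psi,\pi)$ such that:

- $\psi$ is the restriction of a flat extension to $D-v$;
- $\pi$ is one of the two partitions of the colours into pairs that separate the two colours on the link of $v$.

There are exactly $F$ states. A *$\pi$-chain* is a component of the subgraph induced by one of the two colour pairs of $\pi$.

Let $v_1v_2v_3v_4$ be the link of $v$, and fix a state. One available colour for $v$ is paired by $\pi$ with the colour of $v_1,v_3$. With that colour, $vv_1$ and $vv_3$ are idle exactly when $v_1,v_3$ lie in different $\pi$-chains of $Q-v$. The other available colour plays the same role for $v_2,v_4$. Each pair consisting of a flat extension and an edge at $v$ is considered in exactly one state.

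By planarity, at least one of the two opposite pairs lies in different chains. Let $F_2$ count the states in which both do. Then
$$\sum_\Omega Y_v=2U+(2F+2F_2)-2F=2U+2F_2.\tag{6}$$

Call a state *free* if some $\pi$-chain of $D-v$ contains exactly one $v_i$ and no vertex of $C$. Otherwise call it *blocked*. Let $F_b$ count the blocked states.

In a free state, take such a chain with $i$ least, and exchange its two colours. The link now has three colours, so the result extends uniquely to a non-flat member of $\Omega$. This map is injective. Indeed, the opposite pair of neighbours with different colours determines $\pi$. The $\pi$-chains are unchanged as vertex sets, so the exchange can be identified and undone. Hence
$$F\le U+F_b.\tag{7}$$

Now consider a blocked state. Suppose $v_1,v_3$ lie in one chain of $D-v$. A path in that chain, together with $v$, forms a cycle of $D$ that encloses exactly one of $v_2,v_4$. The chain of the enclosed vertex avoids $C$, so the state is free, a contradiction. The same argument applies to $v_2,v_4$. Thus the four $v_i$ lie in four different chains of $D-v$. Each of these chains meets $C$, so each contains exactly one vertex of $C$.

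If $Q=D$, this shows that $F_2\ge F_b$. Then (6) and (7) give $\sum_\Omega Y_v\ge U+F=|\Omega|$.

If $Q=D^+$, then (6) and (7) give $\sum_\Omega Y_v\ge|\Omega|-F_b$. In a blocked state, consecutive vertices of $C$ lie in different chains, so $\pi=\{14,23\}$. Giving $v$ its available colour in $\{1,4\}$ joins the distinct chains of $a$ and $c$. Distinct blocked states give distinct extensions, so $F_b\le\theta_v|\Omega|$. This proves (5).

**Step 3: parts (a) and (d).** For boundary $1212$, (4) and (5) give
$$\mathbb E\,\ell(D)\le3k+5-n_4-\tfrac12n_5\le3k.$$
This proves (d). For boundary $1234$, at most four vertices of degree $5$ are excluded from Rule 3, so $\mathbb E\,\ell(D)\le3k+2$. Since $\Phi$ is an integer, Lemma 5 proves (a).

**Step 4: part (b).** The graph $D^+$ has $3k+9$ edges, and $z$ subtracts $2$. Therefore
$$\mathbb E\,\ell(D^+)\le3k+7-n_4-\tfrac12n_5+\sum_v\theta_v.\tag{8}$$
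We bound the last sum by the standard argument for the total influence of a monotone Boolean function (see [12, Chapter 2]).

Condition on the colours of all vertices except the interior vertices of degree $4$. The flat vertices then choose between their two colours independently and uniformly, and all other colours are forced. Suppose $m\le n_4$ flat vertices have exactly one available colour in $\{1,4\}$. For each of them, put $x_v=1$ if it takes that colour, and $x_v=-1$ otherwise. No other flat vertex can lie on an $a$–$c$ path of $D_{14}$.

Let $g(x)$ be the indicator that $D_{14}$ has an $a$–$c$ path. This function is nondecreasing. So $\mathbb E[g(x)x_v]$ is the conditional probability of the event defining $\theta_v$. Moreover,
$$\sum_v\mathbb E[g(x)x_v]\le\mathbb E\max\Bigl\{0,\sum_vx_v\Bigr\}=\tfrac12\,\mathbb E\Bigl|\sum_vx_v\Bigr|.$$
For $m=0,\dots,5$, the right side equals $0,\frac12,\frac12,\frac34,\frac34,\frac{15}{16}$. In general it is at most $\sqrt m/2$, by the Cauchy–Schwarz inequality.

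If $n_4\le5$, then $\sum_v\theta_v<1$, and we apply (4). If $n_4\ge6$, then $n_4-\sum_v\theta_v\ge n_4-\sqrt{n_4}/2>4$. In both cases (8) gives $\mathbb E\,\ell(D^+)<3k+3$. Lemma 5 proves (b).

**Step 5: part (c).** Here every $\theta_v$ is $0$. Otherwise, recolouring $v$ would give an extension with no $a$–$c$ path in $D_{14}$.

The edges $za,zc$ are never idle, so they have length $1$. The edges $zb,zd$ have length $0$. Thus every $a$–$c$ path in $D_{14}$ has length at least $4$, and (8) gives
$$\mathbb E\,\ell(D)\le3k+5-n_4-\tfrac12n_5\le3k.$$
If $a$ has degree at least $7$, then (4) is strict and we are done.

Otherwise take an extension with $\ell(D)\le3k$. The vertex $a$ has at most five neighbours in $D$, and each of the colours $2,3,4$ occurs among them. So some edge $e$ is pendant at $a$ in $D$.

- If $e$ is $ab$ or $ad$, then it is not pendant at its other end. So it has been reduced by at most $1/2$.
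- Otherwise $e$ is the only edge of $D_{14}$ at $a$. It then lies on a two-coloured cycle through $z$, so it has not been reduced.

In either case we may subtract a further $1/2$ from $e$. Since $e$ lies on no two-coloured cycle of $D$, this proves (c). $\square$

## 6. Proof of Theorem 4

We combine colourings of $O$ and $D$ that agree on $C$. Call a colour pair $ij$ *exceptional* if $C_{ij}=C$, or if $C_{ij}$ consists of two opposite vertices joined by a path in $D_{ij}$. For every other pair, Lemma 6(a) or 6(b) gives
$$\sigma(G_{ij})\le\sigma(O_{ij})+\sigma(D_{ij}).\tag{9}$$
We repeatedly use the fact that an $a$–$c$ path and a $b$–$d$ path in $D$ must share a vertex.

### Case 1: the colouring 1234 extends to $D$

Take an extension $\rho$ from Lemma 10(a). It cannot have both an $a$–$c$ path in $D_{13}$ and a $b$–$d$ path in $D_{24}$. After rotating the labels of $C$ and renaming colours, we may assume that $D_{13}$ has no $a$–$c$ path. Exchanging colours on the component of $D_{13}$ containing $c$ gives boundary $1214$. Hence $1213$ also extends.

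By minimality, the planar graph $G'=O+bd$ has a colouring with $\Phi(G')\le n-k-3$. After renaming colours, $C$ is coloured $1234$ or $1213$.

If $C$ is coloured $1234$, colour $D$ by $\rho$. Only the pair $24$ can be exceptional, and Lemma 6(b) gives $\sigma(G_{24})\le\sigma(G'_{24})+\sigma(D_{24})$. Together with (9), this yields
$$\Phi(G)\le\Phi(G')+\Phi(D)\le n-3.$$

If $C$ is coloured $1213$, colour $D$ by Lemma 10(b). Only $23$ and $14$ can be exceptional. Apply Lemma 6(b) to both, with the roles of the two sides exchanged for $14$:
$$\sigma(G_{23})\le\sigma(G'_{23})+\sigma(D_{23}),\qquad\sigma(G_{14})\le\sigma(O_{14})+\sigma(D^+_{14}).$$
Hence $\Phi(G)\le\Phi(G')+\Phi(D^+)\le n-3$. Both outcomes contradict the choice of $G$.

### Case 2: the colouring 1234 does not extend to $D$

The Four Colour Theorem, applied to $D+bd$, shows that $1213$ extends. Every extension of $1213$ has an $a$–$c$ path in $D_{14}$. Otherwise, exchanging colours on the component of $c$ would put four colours on $C$.

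So Lemma 10(c) applies, for every cyclic labelling of $C$. In the extension it provides, $D_{23}$ has no $b$–$d$ path, so $14$ is the only exceptional pair. Exchanging colours on the component of $D_{23}$ containing $d$ shows that $1212$ extends. Fix an extension $\eta$ of $1212$, with its length function, from Lemma 10(d).

We will find a colouring with
$$3\Phi(G)<3(n-k-2)+3k.\tag{10}$$
Since $\Phi(G)$ is an integer, this gives the contradiction $\Phi(G)\le n-3$.

**Case 2a: under $\eta$, one of $D_{13},D_{14}$ has an $a$–$c$ path, and one of $D_{23},D_{24}$ has a $b$–$d$ path.**

After exchanging $3$ and $4$ if necessary, $D_{13}$ has an $a$–$c$ path. Then $D_{24}$ has no $b$–$d$ path. So $D_{23}$ has one, and $D_{14}$ has no $a$–$c$ path. The exceptional pairs of $\eta$ are therefore $12$, $13$ and $23$.

Let $G'$ be obtained from $O$ by adding a vertex $y$ adjacent to all of $C$. Since $k\ge2$, minimality gives a colouring with $\Phi(G')\le n-k-2$. At most three colours occur on $C$.

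Suppose two colours occur on $C$. Rename colours so that $C$ is coloured $1212$ and $y$ has colour $3$, and colour $D$ by $\eta$. Lemma 6(d) gives
$$3\sigma(G_{12})\le3\sigma(G'_{12})+\ell(D_{12})-1.$$
The graph $G'_{13}$ contains the path $ayc$, and $G'_{23}$ contains the path $byd$. So Lemma 6(b), inequality (9) and Lemma 5 give $3\sigma(G_{ij})\le3\sigma(G'_{ij})+\ell(D_{ij})$ for the other five pairs. Summing proves (10).

Suppose three colours occur on $C$. Rotate the labels and rename colours so that $C$ is coloured $1213$ and $y$ has colour $4$. Colour $D$ by Lemma 10(c). Since $G'_{14}$ contains the path $ayc$, Lemma 6(b), inequality (9) and Lemma 5 give $3\Phi(G)\le3\Phi(G')+\ell(D)$. As $\ell(D)<3k$, this proves (10).

**Case 2b: Case 2a does not hold.**

After rotating the labels and renaming colours, we may assume that under $\eta$ neither $D_{23}$ nor $D_{24}$ has a $b$–$d$ path. Colour $O$ by Lemma 8(ii), so that $\sum N_{ij}\le n-k-2$.

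Suppose all of $W$ has colour $2$. Then $C$ is coloured $1212$, and we colour $D$ by $\eta$. Lemma 6(d) gives
$$3\sigma(G_{12})\le3N_{12}+\ell(D_{12})-1.$$
For $t=3,4$, colour $t$ does not occur on $W$. So Lemmas 6(b) and 8 give $\sigma(G_{1t})\le N_{1t}+\sigma(D_{1t})$. No other pair is exceptional. Summing and using Lemma 5 proves (10).

Otherwise $C$ is coloured $1213$, and we colour $D$ by Lemma 10(c). Lemmas 6(c) and 8 give
$$3\sigma(G_{14})\le3N_{14}+\ell(D_{14}).$$
By (9) and Lemma 5, the corresponding inequality holds for every other pair. As $\ell(D)<3k$, this proves (10).

Every case gives a contradiction. This proves Theorem 4, and with it Theorems 1 and 2. $\blacksquare$
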